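\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LH}{\Delta_{\HH}}
\newcommand{\Fa}{F_\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Gauge balls in the Heisenberg group:\\ a Serrin theorem in all dimensions\\ without symmetry assumptions}
\author{Claude}
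\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small We study the Serrin-type problem which expresses the equality of the weighted solid and surface means of harmonic functions in the Heisenberg group $\Hn$. For every $n$ we prove that a domain containing the origin on which this problem has a solution, smooth up to the boundary, is a gauge ball, provided that its boundary is real-analytic near one point of the vertical axis. No symmetry is assumed. For boundaries which are only smooth, the invariance under a single circle of rotations is enough. Both results hold for the family of problems introduced by Martino and Tralli in the whole range $0<\alpha\le 2$. In the second one, $2$ cannot be replaced by a larger number independent of $n$.}

\section{Introduction}

\noindent This paper is about the bounded domains $\Om\subset\R^{2n+1}$, with points $\xi=(x,t)\in\R^{2n}\times\R$, on which one can solve
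\begin{equation}\label{model}
\begin{cases}
\Delta_x u+4|x|^2\de^2_{tt}u+4\la Jx,\nabla_x\de_t u\ra=(2n+2)\,|x|^2(|x|^4+t^2)^{-\frac12} &\text{in }\Om,\\
u=0 &\text{on }\de\Om,\\
|\nabla_x u+2\de_t u\,Jx|=c\,|x|\,(|x|^4+t^2)^{-\frac14} &\text{on }\de\Om,
\end{cases}
\end{equation}
where $c>0$ and $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$. Martino and Tralli \cite{MT} proposed \eqref{model} as the Heisenberg counterpart of Serrin's torsion problem \cite{Se}. Its origin in potential theory is recalled in Subsection \ref{motiv}.

\vskip 0.3cm

\noindent The Heisenberg group $\Hn$ is $\R^{2n+1}$ with the product $(x,t)\circ(x',t')=(x+x',t+t'+2\la Jx,x'\ra)$. Its homogeneous dimension is $Q=2n+2$. We write
$$
T=\de_t,\qquad X_j=\de_{x_j}+2(Jx)_jT,\qquad D_H=(X_1,\dots,X_{2n}),\qquad \LH=\sum_{j=1}^{2n}X_j^2,
$$
and we call harmonic the solutions of $\LH h=0$. The gauge is $\rho=(|x|^4+t^2)^{1/4}$, and $B_R=\{\rho<R\}$ is the gauge ball centered at the origin. For $\alpha>0$ put $\Fa=|x|^2\rho^{\alpha-4}=\rho^{\alpha-2}|D_H\rho|^2$. Then \eqref{model} is the case $\alpha=2$ of
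\begin{equation}\label{over}
\begin{cases}
\LH u=(Q+\alpha-2)\Fa &\text{in }\Om,\\
u=0 &\text{on }\de\Om,\\
|D_Hu|=c\,\Fa^{\frac12} &\text{on }\de\Om.
\end{cases}
\end{equation}
In $B_R$ this system is solved by
\begin{equation}\label{ua}
u=\frac{\rho^\alpha-R^\alpha}{\alpha},\qquad\text{with } c=R^{\frac\alpha2}.
\end{equation}

\vskip 0.3cm

\noindent The question is whether other domains are possible. For $\alpha<4$ and $0\in\Om$, it is shown in \cite{MT} that they are not, if $\Om$ is \emph{cylindrically symmetric}, that is, invariant under all the rotations of $x$. This is proved for $\alpha>\frac34$ when $n\ge2$, and for $\alpha>2$ when $n=1$. In $\HH^2$ the invariance under the torus $S^1\times S^1$ suffices; see also the survey \cite{Tr}. Garofalo and Vassilev \cite{GV} treated $\alpha=4$, and its analogue for the $p$-subLaplacian, in a class of groups of Heisenberg type. They assume cylindrical symmetry too, as does the recent study \cite{DGGSV} of the exterior Bernoulli problem. In all these works the symmetry reduces the equation to very few variables. Our aim is a uniqueness theorem in every dimension with no such reduction. We work in the range
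\begin{equation}\label{range}
0<\alpha\le2\quad\text{if } n\ge3,\qquad\qquad 0<\alpha<4\quad\text{if } n\in\{1,2\},
\end{equation}
which always includes \eqref{model}. The competitor sets, defined in Section \ref{sec2}, are the smooth domains considered in \cite{MT}.

\begin{theorem}\label{Tuno}
Let $n\ge1$ and $\alpha$ satisfy \eqref{range}, and let $c>0$. Let $\Om\subset\Hn$ be a competitor set with $0\in\Om$. Suppose that $\de\Om$ is real-analytic near at least one of the points where it meets the $t$-axis. If \eqref{over} has a solution, then $\Om=B_R$ with $R=c^{2/\alpha}$, and $u$ is given by \eqref{ua}.
\end{theorem}

The first half of the proof shows that the system produces a symmetry by itself. We say that a set or a function is \emph{circular} if it is invariant under the rotations
$$
(x,t)\longmapsto(e^{\theta J}x,t),\qquad\theta\in\R .
$$
The Neumann condition forces every boundary point on the $t$-axis to be characteristic. We prove that at such a point the whole Taylor series of a smooth solution is circular, for all $n$ and $\alpha$ (Lemma \ref{flat}). Analyticity is used only to pass from the series to the domain. Homogeneous solutions on paraboloids govern the Dirichlet problem at characteristic points by the work of Jerison \cite{Je}, and we meet their Neumann analogue. Characteristic points are also a source of rigidity for curvature problems: see \cite{GMT}, and the local rotational invariance obtained in \cite{FPV}.

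The second half is the following theorem. It needs no analyticity, and it allows $0\notin\overline\Om$.

\begin{theorem}\label{Tdue}
Let $n\ge1$ and $\alpha$ satisfy \eqref{range}, and let $c>0$. Let $\Om\subset\Hn$ be a circular competitor set. If \eqref{over} has a solution, then $\Om=B_R$ with $R=c^{2/\alpha}$, and $u$ is given by \eqref{ua}.
\end{theorem}

Circular functions depend on $2n$ variables, whereas cylindrical ones depend on two. In particular, Theorem \ref{Tdue} covers the toric symmetric domains in every dimension. As in \cite{MT}, we follow Weinberger \cite{We} and use the P-function $v=\Fa^{-1}|D_Hu|^2-\alpha u$. The obstacle is that for $n\ge3$ the differential inequality $\LH v\ge0$ fails (Remark \ref{fails}). In geometric terms, we work on a weighted cone whose Bakry--\'Emery curvature is very negative near the $t$-axis, so that theorems under curvature bounds such as \cite{AC} do not apply. We overcome this with a vector field $V$, quadratic in the derivatives of $u$, which is \emph{tangent to the level sets of $u$}. Its weighted divergence can be added to Weinberger's identity at no cost, and the corrected integrand turns out to be a sum of squares.

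Several ingredients have precedents. The passage to a weighted cone is modelled on Dolbeault, Esteban and Loss \cite{DEL}. Writing the identity in terms of the harmonic difference between $u$ and the radial solution is as in Magnanini and Poggesi \cite{MP}. Removing a mixed term from a Bochner formula through an integration by parts goes back, in CR geometry, to Greenleaf \cite{Gr}.

\vskip 0.3cm

\noindent Our last theorem shows that the homogeneous problem \eqref{model} is the borderline case. In Theorem \ref{Tdue}, no range $0<\alpha\le\alpha_0$ with $\alpha_0>2$ works for all $n$.

\begin{theorem}\label{Ttre}
Let $n\ge3$. There are exponents $\alpha_j\to\frac{2n}{n-1}$ and circular competitor sets $\Om_j\subset\Hn$, with real-analytic boundary and diffeomorphic to the product of a circle and a ball, on which \eqref{over} is solvable with $\alpha=\alpha_j$ and some $c=c_j>0$.
\end{theorem}

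We leave two questions open. We do not know whether the local analyticity in Theorem \ref{Tuno} can be dropped. Moreover, the sets $\Om_j$ do not meet the $t$-axis, so they do not decide whether Theorem \ref{Tuno} extends beyond \eqref{range}.

\vskip 0.3cm

\noindent Section \ref{sec2} contains the assumptions and a Pohozaev identity. Section \ref{sec3} is the analysis at characteristic points. In Section \ref{sec4} we construct $V$ and prove the pointwise inequality. The results stated in this introduction are proved in Section \ref{sec5}.

\subsection{Motivations}\label{motiv}

Let $d\sigma_H=|D_Hf|\,|Df|^{-1}d\mathcal H^{2n}$ be the horizontal perimeter measure on $\de\Om$, where $f$ is a defining function and $D$ is the Euclidean gradient. Consider the equality of means
\begin{equation}\label{means}
\frac{\int_\Om w\,|D_H\rho|^2\,d\xi}{\int_\Om|D_H\rho|^2\,d\xi}
=\frac{\int_{\de\Om}w\,|D_H\rho|\,d\sigma_H}{\int_{\de\Om}|D_H\rho|\,d\sigma_H}
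\qquad\text{for all } w\in C(\overline\Om)\text{ harmonic in }\Om .
\end{equation}
By Gaveau's formulas \cite{Ga}, both sides equal $w(0)$ when $\Om=B_R$. Lanconelli \cite{La} proved that only gauge balls reproduce $w(0)$ by their solid mean. The problem behind \cite{MT,Tr} is whether \eqref{means}, where no point value appears, characterizes them as well. We obtain the following answer.

\begin{corollary}\label{Cmeans}
Let $n\ge1$, and let $\Om\subset\Hn$ be a competitor set for $\alpha=2$, with $0\in\Om$. Suppose that $\de\Om$ is real-analytic, or that $\Om$ is circular. Then \eqref{means} holds if and only if $\Om=B_R$ for some $R>0$.
\end{corollary}

\section{Preliminaries: assumptions and integral identities}\label{sec2}

A boundary point is characteristic if the horizontal gradient of a defining function vanishes there. Given $\alpha>0$, a \emph{competitor set} is a bounded connected open set $\Om\subset\Hn$ with $C^\infty$ boundary such that
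\begin{itemize}
\item $0\notin\de\Om$;
\item $\Om$ has interior and exterior tangent gauge balls at its characteristic points;
\item the weak solution $u$ of the Dirichlet problem formed by the first two lines of \eqref{over} is $C^\infty$ up to the boundary in a neighborhood of $\de\Om$.
\end{itemize}
We say that $u$ solves \eqref{over} if it also satisfies the third line at every point of $\de\Om$. These are the hypotheses of \cite[Section 2]{MT}, except that $0\in\Om$ is not required. As noted there, the strong maximum principle and the Hopf lemma give
\begin{equation}\label{sign}
u<0\quad\text{in }\Om,\qquad Du\neq0\quad\text{on }\de\Om .
\end{equation}
(At a characteristic point one compares $u$ with the fundamental solution whose pole is the center of the interior gauge ball.) The fundamental solution of $\LH$ is a multiple of $\rho^{2-Q}$ \cite{Fo}. Since it is real-analytic off the origin, every harmonic distribution is a real-analytic function.

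The generators of the dilations and of the circle action are
$$
Z=\la x,\nabla_x\ra+2tT,\qquad \Theta=\la Jx,\nabla_x\ra .
$$
We have
\begin{equation}\label{expl}
\LH=\Delta_x+4\Theta T+4|x|^2T^2,\qquad |D_Hf|^2=|\nabla_xf|^2+4\,\Theta f\,Tf+4|x|^2(Tf)^2 .
\end{equation}
Both $Z$ and $\Theta$ preserve harmonic functions, and $\Theta|D_Hf|^2=2\la D_Hf,D_H\Theta f\ra$. If $\Om$ is circular, so is $u$, by uniqueness for the Dirichlet problem. Furthermore
\begin{equation}\label{radial}
D_H\frac{\rho^\alpha}{\alpha}=\rho^{\alpha-4}\left(|x|^2x+tJx\right),\qquad \LH\frac{\rho^\alpha}{\alpha}=(Q+\alpha-2)\Fa ,
\end{equation}
and the second identity holds across the origin in the sense of distributions. Hence
\begin{equation}\label{defh}
h=u-\frac{\rho^\alpha}{\alpha}\quad\text{is harmonic in $\Om$ and belongs to } C^\infty(\overline\Om).
\end{equation}
Our goal is to show that $h$ is constant. Outside the $t$-axis we set
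\begin{equation}\label{defv}
v=\frac{|D_Hu|^2}{\Fa}-\alpha u,\qquad q=\frac{|D_Hh|^2}{\Fa}.
\end{equation}
By \eqref{radial}, $\la D_H(\rho^\alpha/\alpha),D_Hh\ra=\rho^{\alpha-4}(|x|^2Zh+t\,\Theta h)$. Therefore, if $u$ is circular,
\begin{equation}\label{vq}
v=q+2Zh-\alpha h,\qquad \LH v=\LH q .
\end{equation}

The next identity is due to Martino and Tralli \cite[Lemma 2.1]{MT}. We include a short proof.

\begin{lemma}\label{poho}
If $u$ solves \eqref{over} in a competitor set $\Om$, then $\int_\Om(v-c^2)\Fa\,d\xi=0$.
\end{lemma}

\begin{proof}
Put $m=Q+\alpha-2$, so that the Euclidean divergence of $\Fa Z$ is $m\Fa$. The integrations by parts below are justified, when $0\in\Om$, by \eqref{defh} after removing a small gauge ball. The function $H=Zu-\alpha u=Zh-\alpha h$ is harmonic. On $\de\Om$ it equals $|Du|\la Z,\nu\ra$, where $\nu=Du/|Du|$. Green's formula and the Neumann condition give
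$$
m\int_\Om H\Fa=\int_{\de\Om}H\,\frac{|D_Hu|^2}{|Du|}\,d\mathcal H^{2n}=c^2\int_{\de\Om}\Fa\la Z,\nu\ra\,d\mathcal H^{2n}=mc^2\int_\Om\Fa .
$$
On the other hand $\int_\Om\Fa Zu=-m\int_\Om u\Fa=\int_\Om|D_Hu|^2$. Thus $\int_\Om H\Fa=\int_\Om v\Fa$.
\end{proof}

\section{Symmetries forced by the characteristic points}\label{sec3}

In this section $n\ge1$ and $\alpha>0$ are arbitrary. We begin with the Neumann problem on a paraboloid.

\begin{lemma}\label{poly}
Let $M$ be a symmetric $2n\times2n$ matrix such that
\begin{equation}\label{condM}
MJ=JM,\qquad \tr M=0,\qquad |(M+J)x|^2=\mu|x|^2\quad\text{for all }x,
\end{equation}
with $\mu>0$. Let $\varphi$ be a real harmonic polynomial satisfying
$$
\la(M+J)x,D_H\varphi\ra=0\qquad\text{on }\{t+\la Mx,x\ra=0\}.
$$
Then $\Theta\varphi=0$.
\end{lemma}

\begin{proof}
Let $\tau=t+\la Mx,x\ra$, and note that $\Theta\tau=0$ because $JM$ is skew-symmetric. Write $\varphi=\sum_{j\ge0}\psi_j(x)\tau^j/j!$, a finite sum. In the variables $(x,\tau)$ we have $D_H=\nabla_x+2(M+J)x\,\de_\tau$. With $\mathcal A=\la(M+J)x,\nabla_x\ra$, the equation and the boundary condition become
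\begin{align}
\Delta_x\psi_j+4\mathcal A\psi_{j+1}+4\mu|x|^2\psi_{j+2}&=0\qquad(j\ge0),\label{rec}\\
\mathcal A\psi_0+2\mu|x|^2\psi_1&=0 .\label{rec0}
\end{align}
We use the Fischer inner product $(f,g)=[f(\de_x)g](0)$ on real polynomials in $x$ (see \cite{Sh}), for which $\de_{x_i}$ is the adjoint of the multiplication by $x_i$. Thus $\Delta_x$ is the adjoint of $|x|^2$, the operator $\Theta$ is skew-symmetric, and $\la Mx,\nabla_x\ra$ is symmetric. The last two operators commute, so $(\la Mx,\nabla_xf\ra,\Theta f)=0$ and
$$
(\mathcal Af,\Theta f)=\|\Theta f\|^2 .
$$
Set $\gamma_j=(|x|^2\psi_{j+1},\Theta\psi_j)$. Then $(\Delta_x\psi_j,\Theta\psi_{j+1})=(\psi_j,\Theta(|x|^2\psi_{j+1}))=-\gamma_j$. Pairing \eqref{rec} with $\Theta\psi_{j+1}$ and \eqref{rec0} with $\Theta\psi_0$, we find
$$
\gamma_j=4\|\Theta\psi_{j+1}\|^2+4\mu\gamma_{j+1},\qquad \|\Theta\psi_0\|^2+2\mu\gamma_0=0 .
$$
Since $\gamma_j=0$ for large $j$, it follows that
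$$
\|\Theta\psi_0\|^2+2\sum_{j\ge1}(4\mu)^j\|\Theta\psi_j\|^2=0 .
$$
Hence $\Theta\psi_j=0$ for every $j$.
\end{proof}

\begin{lemma}\label{flat}
Let $u$ solve \eqref{over} in a competitor set $\Om$, and let $p=(0,t_0)\in\de\Om$. Then $\Theta u$ vanishes to infinite order at $p$.
\end{lemma}

\begin{proof}
Since $t_0\ne0$, the function $\Fa$ is smooth near $p$. From now on we write $t$ for $t-t_0$, which does not change the fields $X_j$. We group Taylor series at $p$ into homogeneous polynomials, giving degree $1$ to $x$ and degree $2$ to $t$. The operators $\Theta$, $X_j$, $\LH$ lower the degree by $0$, $1$, $2$.

The Neumann condition gives $\nabla_xu(p)=D_Hu(p)=0$. By \eqref{sign}, $\lambda=Tu(p)\ne0$. So there is a symmetric matrix $M$ such that
$$
u\sim\lambda\left(t+\la Mx,x\ra\right)+u_3+u_4+\cdots,
$$
and near $p$ the boundary is a graph $t=\phi(x)=-\la Mx,x\ra+O(|x|^3)$. On this graph
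\begin{equation}\label{gradp}
D_Hu=2\lambda(M+J)x+O(|x|^2),\qquad \Fa=|t_0|^{\frac{\alpha-4}{2}}|x|^2+O(|x|^4).
\end{equation}
The Neumann condition then yields $(M+J)^{\top}(M+J)=\mu I$ for some $\mu>0$. Being a multiple of an orthogonal matrix, $M+J$ commutes with its transpose $M-J$. This means that $MJ=JM$. Also $2\lambda\tr M=\LH u(p)=0$. Thus \eqref{condM} holds.

The function $\mathcal N=|D_Hu|^2-c^2\Fa$ vanishes on $\de\Om$. By \eqref{sign}, $\mathcal N=\ell u$ near $p$ with $\ell$ smooth. Since $D_Hu(p)=0$ and $T\Fa(p)=0$, we have $\lambda\ell(p)=T\mathcal N(p)=0$. Applying $\Theta$ we obtain, near $p$,
\begin{equation}\label{lin}
2\la D_Hu,D_H\Theta u\ra=\ell\,\Theta u\quad\text{on }\de\Om,\qquad\text{with }\ell(p)=0 .
\end{equation}

Suppose that the Taylor series of $\Theta u$ is not zero, and let $\varphi=\Theta u_j$ be its first nonzero term. As $\Theta u=\Theta h$ is harmonic, so is $\varphi$. On the graph we have
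$$
D_H\Theta u=(D_H\varphi)(x,-\la Mx,x\ra)+O(|x|^j),\qquad \ell\,\Theta u=O(|x|^{j+1}).
$$
By \eqref{gradp}, the terms of degree $j$ in \eqref{lin} give exactly the boundary condition of Lemma \ref{poly}. Hence $\Theta^2u_j=0$. But $\Theta$ is skew-symmetric for the Fischer product, so $\Theta u_j=0$, a contradiction.
\end{proof}

\begin{corollary}\label{circ}
In the setting of Lemma \ref{flat}, suppose that $\de\Om$ is real-analytic near $p$. Then $\Om$ and $u$ are circular.
\end{corollary}

\begin{proof}
Applying $\Theta$ to $u(x,\phi(x))=0$ we get $\Theta u+Tu\,\Theta\phi=0$ on the graph. By Lemma \ref{flat}, the analytic function $\Theta\phi$ vanishes to infinite order at $0$, hence identically near $0$. So $\Theta u=0$ on a neighborhood $\Sigma$ of $p$ in $\de\Om$, and $D\Theta u=\chi Du$ on $\Sigma$ for some function $\chi$. From \eqref{lin} we get $\chi|D_Hu|^2=0$. Since $D_Hu\ne0$ at the boundary points with $x\ne0$, we conclude that $D\Theta u=0$ on $\Sigma$.

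Extend $\Theta u$ by zero outside $\Om$. By Green's formula, the extension is a harmonic distribution near $p$. It is therefore real-analytic, and so it vanishes near $p$. As $\Theta u=\Theta h$ is real-analytic in the connected set $\Om$, it vanishes in all of $\Om$. By \eqref{sign} the field $\Theta$ is tangent to $\de\Om$, so its flow preserves $\Om$ and $u$.
\end{proof}

\section{Corrected P-functions for domains with circular symmetry}\label{sec4}

Throughout this section $0<\alpha<4$, and $\kappa=4/\alpha>1$. For $x\ne0$ we put $\sigma=|x|^2$ and $\omega=x/|x|\in\Sp$, the unit sphere of $\R^{2n}$. We introduce the variables
$$
re^{i\vartheta}=\frac\kappa2\,(t+i\sigma)^{\frac1\kappa},\qquad r=\frac\kappa2\rho^{\frac\alpha2}>0,\qquad 0<\vartheta<\frac\pi\kappa .
$$
They are polar coordinates on a plane sector, and $dr^2+r^2d\vartheta^2=\frac14\rho^{\alpha-4}(d\sigma^2+dt^2)$. The symbols $\nabla$, $\dv$, $\Delta$ denote the flat operators of this sector, $\de_1,\de_2$ its Cartesian derivatives, and $e_r,e_\vartheta$ its orthonormal polar frame. Operators on the sphere carry the subscript $\Sp$, and $\Dv$ is the Euclidean divergence in $\R^{2n+1}$. Set
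$$
k=\cot\kappa\vartheta=\frac t\sigma,\qquad a=(\sigma\Fa)^{\frac12}=\frac2\kappa\,r\sin\kappa\vartheta ,
$$
\begin{equation}\label{AG}
A=\nabla\log a=\frac{e_r+\kappa k\,e_\vartheta}{r},\qquad G=n\nabla\log\sigma=\frac{n\kappa\,(e_r+k\,e_\vartheta)}{r}.
\end{equation}
For a circular function $f$, the formulas \eqref{expl} read
$$
\LH f=4\sigma\Big(f_{\sigma\sigma}+f_{tt}+\frac n\sigma f_\sigma\Big)+\frac{\Delta_\Sp f}{\sigma},\qquad |D_Hf|^2=4\sigma\left(f_\sigma^2+f_t^2\right)+\frac{|\nabla_\Sp f|^2}{\sigma}.
$$
Dividing by $\Fa=\sigma\rho^{\alpha-4}$, we get
\begin{equation}\label{L}
\frac{\LH f}{\Fa}=Lf:=\Delta f+\la G,\nabla f\ra+\frac{\Delta_\Sp f}{a^2},\qquad \frac{|D_Hf|^2}{\Fa}=|\nabla f|^2+\frac{|\nabla_\Sp f|^2}{a^2}.
\end{equation}
We also have $\Fa\,d\xi=2\sigma^n\,r\,dr\,d\vartheta\,d\omega$.

Let now $h$ be any circular harmonic function, and write
$$
\nabla h=r\,(h_1e_r+h_2e_\vartheta),\qquad z=h_1+kh_2,\qquad y=\frac{\nabla_\Sp h}{a},\qquad b=\frac{\Delta_\Sp h}{a^2}.
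$$
Then $q=|D_Hh|^2/\Fa=|\nabla h|^2+|y|^2$, and the equation $Lh=0$ is
\begin{equation}\label{eqh}
\Delta h=-(b+n\kappa z).
\end{equation}
We define a vector field $E$ on the sector by
\begin{equation}\label{E}
E=\frac{2(\kappa-1)k}{r}\,e_\vartheta\quad\text{if } n\ge3,\qquad\qquad E=0\quad\text{if } n\le2,
\end{equation}
and a vector field $V$ on $\{x\neq0\}$ by its action on functions:
\begin{equation}\label{V}
Vf=|y|^2\la E,\nabla f\ra-\frac1a\la E,\nabla h\ra\la y,\nabla_\Sp f\ra .
\end{equation}
Clearly $Vh=0$. Since $E$ has no radial component, $V\rho=0$ as well. When $h$ is given by \eqref{defh}, we thus have
\begin{equation}\label{Vu}
Vu=0 .
\end{equation}
The quantity which replaces $\LH v$ in our argument is
$$
\cQ=\frac1{\Fa}\Big(\frac12\LH q+\Dv(\Fa V)\Big).
$$

\begin{lemma}\label{key}
Let $h$ be a circular harmonic function. At the points with $x\ne0$ we have, for $n\ge3$,
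\begin{align}\label{key3}
\cQ\ \ge\ &\Big(\frac12+\frac1{n\kappa}\Big)(b+n\kappa z)^2+\Big(\frac1{2n-2}-\frac1{n\kappa}\Big)b^2+n\kappa(\kappa-1)(1+k^2)h_2^2\\
&+\Big\{(n-2)\kappa(\kappa-2)+\big[(n-2)\kappa(3\kappa-4)-(\kappa-1)^2\big]k^2\Big\}\frac{|y|^2}{2r^2}.\notag
\end{align}
For $n=2$ we have
\begin{equation}\label{key2}
\cQ\ge\frac{\kappa+1}{2\kappa}(b+2\kappa z)^2+\frac{\kappa-1}{2\kappa}(b+2\kappa kh_2)^2+2\kappa(\kappa-1)\Big(h_2^2+\frac{|y|^2}{r^2}\Big).
\end{equation}
For $n=1$ we have $y=0$, $b=0$, and
\begin{equation}\label{key1}
\cQ\ge\frac{\kappa(\kappa+2)}{2}z^2+\kappa(\kappa-1)(1+k^2)h_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $W=a^{-2}\nabla^2_\Sp h$ and $Y_i=\de_iy$ for $i=1,2$. Then $a^{-1}\nabla_\Sp\de_ih=Y_i+A_iy$.

\smallskip
\emph{Step 1: the Bochner formula.} Differentiating $Lh=0$ gives $L(\de_ih)=2A_ib-\la\de_iG,\nabla h\ra$. Hence
\begin{equation}\label{b1}
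\frac12L|\nabla h|^2=|\nabla^2h|^2+\sum_i|Y_i+A_iy|^2+2b\la A,\nabla h\ra-\nabla G(\nabla h,\nabla h).
\end{equation}
The coefficients of $L$ do not depend on $\omega$, and the Ricci curvature of $\Sp$ is $2n-2$. So the Bochner formula on $\Sp$ gives
$$
\frac1{2a^2}L|\nabla_\Sp h|^2=|W|^2+\sum_i|Y_i+A_iy|^2+\frac{2n-2}{a^2}|y|^2 .
$$
To compute $\frac12L|y|^2=\frac12L(a^{-2}|\nabla_\Sp h|^2)$ we add to this the two remaining terms of the product rule,
\begin{align*}
\la\nabla a^{-2},\nabla|\nabla_\Sp h|^2\ra&=-4\sum_iA_i\la y,Y_i+A_iy\ra,\\
\tfrac12|\nabla_\Sp h|^2\,La^{-2}&=\left(2|A|^2-\dv A-\la G,A\ra\right)|y|^2 .
\end{align*}
Summing with \eqref{b1}, we obtain
\begin{align}\label{boch}
\frac12Lq={}&|\nabla^2h|^2+|W|^2+2\sum_i|Y_i|^2+2b\la A,\nabla h\ra-\nabla G(\nabla h,\nabla h)\\
&+\Big(\frac{2n-2}{a^2}-\dv A-\la G,A\ra\Big)|y|^2 .\notag
\end{align}

\smallskip
\emph{Step 2: the correction.} From \eqref{V} and the expression of $\Fa\,d\xi$,
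\begin{align*}
\frac{\Dv(\Fa V)}{\Fa}&=\dv(|y|^2E)+\la G,E\ra|y|^2-\frac{1}{a^{2}}\dv_\Sp\big(\la E,\nabla h\ra\nabla_\Sp h\big)\\
&=\big(\dv E+\la G-A,E\ra\big)|y|^2+\sum_iE_i\la y,Y_i\ra-b\la E,\nabla h\ra .
\end{align*}
We add this to \eqref{boch} and complete the square in $Y_i$:
\begin{align}\label{Qexact}
\cQ={}&|\nabla^2h|^2+|W|^2+2\sum_i\Big|Y_i+\frac14E_iy\Big|^2+b\la2A-E,\nabla h\ra-\nabla G(\nabla h,\nabla h)\\
&+\Big(\frac{2n-2}{a^2}-\dv A-\la G,A\ra+\dv E+\la G-A,E\ra-\frac18|E|^2\Big)|y|^2 .\notag
\end{align}

\smallskip
\emph{Step 3: the two Hessians.} By \eqref{eqh}, $|\nabla^2h|^2\ge\frac12(b+n\kappa z)^2$. Next, $h$ is circular, so $\la\nabla_\Sp h,J\omega\ra=0$. Differentiating along a vector $e$ tangent to $\Sp$ gives $\nabla_\Sp^2h(J\omega,e)=\la J\nabla_\Sp h,e\ra$. Hence $W(J\omega,J\omega)=0$, the entries of $W$ involving $J\omega$ contribute $2|y|^2/a^2$ to $|W|^2$, and the restriction of $W$ to the $(2n-2)$-dimensional orthogonal complement of $J\omega$ has trace $b$. For $n\ge2$ this yields
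\begin{equation}\label{Wineq}
|W|^2\ge\frac{b^2}{2n-2}+\frac{2|y|^2}{a^2}.
\end{equation}
For $n=1$ the function $h$ does not depend on $\omega$, so $y$, $b$, $W$ vanish.

\smallskip
\emph{Step 4: the coefficients.} We use $\de_\vartheta k=-\kappa(1+k^2)$. Up to a constant, $\log\sigma$ equals $\kappa\log r+\log\sin\kappa\vartheta$. Its Hessian in the polar frame gives
$$
-\nabla G=\frac{n\kappa}{r^2}\begin{pmatrix}1&k\\ k&\kappa(1+k^2)-1\end{pmatrix},\qquad
-\nabla G(\nabla h,\nabla h)=n\kappa\left[z^2+(\kappa-1)(1+k^2)h_2^2\right].
$$
From \eqref{AG} we also get
$$
\frac{2n}{a^2}=\frac{n\kappa^2(1+k^2)}{2r^2},\qquad \dv A=-\frac{\kappa^2(1+k^2)}{r^2},\qquad \la G,A\ra=\frac{n\kappa(1+\kappa k^2)}{r^2},
$$
and therefore
\begin{equation}\label{C0}
r^2\Big(\frac{2n}{a^2}-\dv A-\la G,A\ra\Big)=\frac{n+2}{2}\kappa^2-n\kappa-\frac{n-2}{2}\kappa^2k^2 .
\end{equation}
Finally we shall use the identity
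\begin{equation}\label{square}
2bz+n\kappa z^2=\frac{(b+n\kappa z)^2-b^2}{n\kappa}.
\end{equation}

Let $n\ge3$. The field \eqref{E} is chosen so that $\la2A-E,\nabla h\ra=2z$. By Step 3 and \eqref{square}, the first line of \eqref{Qexact} is at least the first line of the right-hand side of \eqref{key3}, plus $2|y|^2/a^2$. Moreover
$$
r^2\Big(\dv E+\la G-A,E\ra-\frac18|E|^2\Big)=-2\kappa(\kappa-1)(1+k^2)+2(n-1)\kappa(\kappa-1)k^2-\frac12(\kappa-1)^2k^2 .
$$
The sum of this expression and \eqref{C0} is one half of the expression in braces in \eqref{key3}. This proves \eqref{key3}.

Let $n=2$. Now $E=0$, $\la2A,\nabla h\ra=2z+2(\kappa-1)kh_2$, and \eqref{C0} equals $2\kappa(\kappa-1)$. We obtain \eqref{key2} from Step 3, \eqref{square}, and
$$
\frac{\kappa-1}{2\kappa}b^2+2(\kappa-1)kh_2b+2\kappa(\kappa-1)(1+k^2)h_2^2=\frac{\kappa-1}{2\kappa}(b+2\kappa kh_2)^2+2\kappa(\kappa-1)h_2^2 .
$$
For $n=1$, \eqref{Qexact} reduces to $\cQ=|\nabla^2h|^2-\nabla G(\nabla h,\nabla h)$, and \eqref{key1} follows.
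\end{proof}

\begin{corollary}\label{pos}
Assume \eqref{range}, and let $h$ be a circular harmonic function. Then $\cQ\ge0$ outside the $t$-axis. If $\cQ=0$ at a point with $x\neq0$ and $t\ne0$, then $D_Hh=0$ at that point.
\end{corollary}

\begin{proof}
If $n\ge3$ we have $\kappa\ge2$. Then $n\kappa>2n-2$ and $(n-2)\kappa(3\kappa-4)\ge\kappa^2>(\kappa-1)^2$. So the four coefficients in \eqref{key3} are nonnegative, and they are positive when $k\ne0$. If $n\le2$, the coefficients in \eqref{key2} and \eqref{key1} are positive because $\kappa>1$. In all cases, $\cQ=0$ and $k\ne0$ force $h_2=b=z=0$ and $y=0$. Thus $q=0$.
\end{proof}

\begin{remark}\label{fails}
The correction is needed when $n\ge3$. Let $\alpha=2$, $s_j=x_j^2+x_{n+j}^2$, and $h=s_1-\frac1{n-1}(s_2+\dots+s_n)$. This function is harmonic and even toric symmetric. At the points with $s_2=\dots=s_n=0$ one finds
$$
\frac12Lq=8(n+1)-\frac{8n(n-2)}{n-1}\,\frac{\rho^4}{|x|^4},
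$$
which tends to $-\infty$ near the $t$-axis.
\end{remark}

It remains to control the fluxes near the $t$-axis. We write $s=|x|$, and $\de_s$ for the derivative at fixed $(\omega,t)$.

\begin{lemma}\label{axis}
Let $u$ solve \eqref{over} in a circular competitor set $\Om$, and let $h$ be as in \eqref{defh}. In $\overline\Om\smallsetminus\{x=0\}$ the functions $v$ and $s\Fa V(s)$ are bounded. Moreover $s\,\de_su$ and $s\,\de_sv$ tend to $0$ uniformly as $s\to0$.
\end{lemma}

\begin{proof}
Since $e^{\pi J}=-I$, the function $h$ is even in $x$. We extend it to a smooth function on $\R^{2n+1}$ which is even in $x$. Then $D_Hh(0,t)=0$, so $g=s^{-2}|D_Hh(s\omega,t)|^2$ is a smooth function of $(s,\omega,t)$ up to $s=0$. By \eqref{defh} and \eqref{vq},
$$
u=h+\frac{\rho^\alpha}{\alpha},\qquad q=\rho^{4-\alpha}g,\qquad v=\rho^{4-\alpha}g+2Zh-\alpha h .
$$
For $0<\beta<4$ we have $0\le s\,\de_s\rho^\beta=\beta s^4\rho^{\beta-4}\le\beta s^\beta$. Taking $\beta=\alpha$ and $\beta=4-\alpha$ proves the assertions on $u$ and $v$.

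If $n\le2$ then $V=0$. If $n\ge3$, then $V(s)=\frac s2|y|^2\la E,\nabla\log\sigma\ra=\kappa(\kappa-1)s\,k^2r^{-2}|y|^2$. Hence
$$
0\le s\Fa V(s)=\frac{4(\kappa-1)}{\kappa}\,\frac{t^2}{\rho^4}\,|y|^2\le4q ,
$$
and $q$ is bounded.
\end{proof}

\section{Main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{Tdue}]
The solution $u$ is circular, and so are the functions $h$, $q$, $v$ of \eqref{defh}--\eqref{defv}. On $\overline\Om\smallsetminus\{x=0\}$ consider the smooth vector field
$$
\mathcal W=\frac12\sum_{j=1}^{2n}\big(u\,X_jv-(v-c^2)X_ju\big)X_j+u\Fa V .
$$
It vanishes on $\de\Om$, where $u=0$ and $v=c^2$. The fields $X_j$ are divergence free, $\LH v=\LH q$ by \eqref{vq}, and $Vu=0$ by \eqref{Vu}. Therefore
\begin{equation}\label{divW}
\Dv\mathcal W=u\Fa\cQ-\frac{Q+\alpha-2}{2}\,(v-c^2)\Fa .
\end{equation}
Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$, and put $\eta_\eps=\eta(s/\eps)$. The divergence theorem gives
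\begin{equation}\label{cut}
\int_\Om\eta_\eps\Dv\mathcal W\,d\xi=-\frac1\eps\int_{\Om\cap\{\eps<s<2\eps\}}\eta'(s/\eps)\,\mathcal W(s)\,d\xi .
\end{equation}
Since $\sum_j(X_js)X_j=\de_s$, we have
$$
\mathcal W(s)=\tfrac12\big(u\,\de_sv-(v-c^2)\de_su\big)+u\Fa V(s).
$$
The region of integration on the right of \eqref{cut} has measure $O(\eps^{2n})$. By Lemma \ref{axis}, the first term of $\mathcal W(s)$ contributes $o(\eps^{2n-2})$. The second term is present only for $n\ge3$, and it contributes $O(\eps^{2n-2})$. So both sides of \eqref{cut} tend to $0$ as $\eps\to0$.

By Lemma \ref{poho} and dominated convergence, $\int_\Om\eta_\eps(v-c^2)\Fa\to0$. By \eqref{sign} and Corollary \ref{pos}, $-u\Fa\cQ\ge0$. Hence \eqref{divW} and monotone convergence give
$$
\int_\Om(-u)\,\Fa\,\cQ\,d\xi=0 .
$$
Thus $\cQ=0$ in $\Om\smallsetminus\{x=0\}$. By Corollary \ref{pos} and continuity, $D_Hh=0$ in $\Om$. The fields $X_j$ and their commutators span $\R^{2n+1}$ and $\Om$ is connected, so $h$ is constant. Since $u=0$ on $\de\Om$, the function $u$ has the form \eqref{ua} for some $R>0$. By \eqref{sign}, $\Om\subset B_R$ and $\de\Om\subset\de B_R$. As $B_R$ is connected, $\Om=B_R$. The Neumann condition finally gives $c=R^{\alpha/2}$.
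\end{proof}

\begin{proof}[Proof of Theorem \ref{Tuno}]
By Corollary \ref{circ} the set $\Om$ is circular. Theorem \ref{Tdue} then applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cmeans}]
Gauge balls satisfy \eqref{means} by \cite{Ga}. Conversely, assume \eqref{means}, and let $u$ solve $\LH u=Q|D_H\rho|^2$ in $\Om$ with $u=0$ on $\de\Om$. The property \eqref{sign} does not depend on the Neumann condition. For $w\in C(\overline\Om)$ harmonic in $\Om$, we apply Green's formula to $w$ and $u+\eps$ on $\{u<-\eps\}$, and let $\eps\to0$. This gives
$$
Q\int_\Om w\,|D_H\rho|^2\,d\xi=\int_{\de\Om}w\,|D_Hu|\,d\sigma_H .
$$
By \eqref{means}, there is a constant $c>0$ such that $\int_{\de\Om}w\,(|D_Hu|-c|D_H\rho|)\,d\sigma_H=0$ for all such $w$. Every boundary point is non-characteristic or is touched by an exterior gauge ball, so it is regular for the Dirichlet problem (see \cite{Bo,BLU}). Hence $w|_{\de\Om}$ is an arbitrary continuous function, and $|D_Hu|=c|D_H\rho|$ at the non-characteristic points. These are dense in $\de\Om$, because the horizontal distribution has no integral hypersurface. So $u$ solves \eqref{over} with $\alpha=2$. Since $0\in\Om$, the boundary meets the $t$-axis, and we conclude by Theorem \ref{Tuno} or Theorem \ref{Tdue}.
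\end{proof}

For the last proof we perturb small geodesic balls, as in Pacard--Sicbaldi \cite{PS} and Fall--Minlend \cite{FM}. We keep the center fixed and use $\alpha$ to remove the obstruction.

\begin{proof}[Proof of Theorem \ref{Ttre}]
The quotient of $\{x\ne0\}$ by the circle action is the product of the sector of Section \ref{sec4} with $\mathbb{CP}^{n-1}$. It has dimension $d=2n$. We give it the metric $g_\alpha=dr^2+r^2d\vartheta^2+a^2g_{FS}$, where $g_{FS}$ is the quotient of the round metric of $\Sp$. By \eqref{L}, on circular functions
$$
\frac{|D_Hf|^2}{\Fa}=|df|^2_{g_\alpha},\qquad Lf=\Delta_{g_\alpha}f+\la G-(2n-2)A,\nabla f\ra .
$$
Let $o$ be the class of the point $x=(1,0,\dots,0)$, $t=0$. There $k=0$ and $r=\kappa/2$, so the drift at $o$ is
$$
G-(2n-2)A=\beta(\alpha)\,e_r,\qquad \beta(\alpha)=2n-(n-1)\alpha .
$$
It has a simple zero at $\alpha_*=\frac{2n}{n-1}<4$. Let $K$ be the group generated by $t\mapsto-t$ and by $U(n-1)$ acting on the last $n-1$ complex coordinates of $x$. It fixes $o$ and preserves $g_\alpha$ and $L$. The only tangent vectors at $o$ fixed by $K$ are the multiples of $e_r$.

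Take normal coordinates $\eps\zeta$ at $o$, with $\zeta\in\R^d$ and first axis along $e_r$. They can be chosen smoothly in $\alpha$, with $K$ acting by fixed orthogonal maps. In the variable $\zeta$ we have
$$
\eps^{-2}g_\alpha=|d\zeta|^2+O(\eps^2),\qquad \eps^2L=\Delta_\zeta+\eps\beta(\alpha)\de_{\zeta_1}+O(\eps^2),
$$
with coefficients smooth in $(\eps,\alpha,\zeta)$, also across $\eps=0$.

For a small $K$-invariant $f\in C^{2,1/2}(S^{d-1})$, let $w$ solve $\eps^2Lw=d$ in the domain bounded by $\{(1+f(\theta))\theta:\theta\in S^{d-1}\}$, with zero boundary values. Let $\Phi(\eps,\alpha,f)\in C^{1,1/2}(S^{d-1})$ be the boundary value of $|dw|_{\eps^{-2}g_\alpha}-1$. By Schauder theory $\Phi$ is a smooth map, and its values are $K$-invariant. For $f=0$ we have
$$
w=\frac{|\zeta|^2-1}{2}\Big(1-\frac{\eps\beta(\alpha)}{d+2}\,\zeta_1\Big)+O(\eps^2).
$$
For $\eps=0$, the first variation of $w$ in the direction $f$ is the Euclidean harmonic extension of $-f$. Thus
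$$
\Phi(0,\alpha,0)=0,\qquad \de_\eps\Phi(0,\alpha,0)=-\frac{\beta(\alpha)}{d+2}\,\zeta_1,\qquad \de_f\Phi(0,\alpha,0)=1-\Lambda,
$$
where $\Lambda$ is the Dirichlet-to-Neumann map of the Euclidean unit ball. It follows that $\Psi(\eps,\alpha,f)=\eps^{-1}\Phi(\eps,\alpha,\eps f)$ extends smoothly to $\eps=0$, with
$$
\Psi(0,\alpha,f)=(1-\Lambda)f-\frac{\beta(\alpha)}{d+2}\,\zeta_1 .
$$
The operator $1-\Lambda:C^{2,1/2}\to C^{1,1/2}$ is an isomorphism between the orthogonal complements of the linear functions. The $K$-invariant linear functions are the multiples of $\zeta_1$. We restrict $\Psi$ to the invariant $f$ orthogonal to $\zeta_1$. Since $\beta'(\alpha_*)\ne0$, its differential in $(\alpha,f)$ at $(0,\alpha_*,0)$ is an isomorphism onto the invariant functions in $C^{1,1/2}$. The implicit function theorem gives $\alpha(\eps)\to\alpha_*$ and $f(\eps)\to0$ with $\Psi(\eps,\alpha(\eps),f(\eps))=0$.

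For small $\eps>0$ and $\alpha=\alpha(\eps)$, the function $u=(2n+\alpha)\eps^2w/d$ solves $Lu=Q+\alpha-2$ in a perturbed geodesic ball. On the boundary it satisfies $u=0$ and $|du|_{g_\alpha}=(2n+\alpha)\eps/d$. In the quotient $L$ is elliptic with analytic coefficients, and $u$ is $C^2$ up to the boundary with nonzero gradient. By the free boundary regularity theorem of Kinderlehrer and Nirenberg \cite{KN}, the boundary and $u$ are real-analytic. The preimage of this ball in $\Hn$ is a circular domain, diffeomorphic to the product of a circle and a ball, on which $u$ solves \eqref{over}. Its closure misses the $t$-axis, so $|D_Hu|=c\Fa^{1/2}>0$ on its boundary and there are no characteristic points. It is therefore a competitor set, and we let $\eps=\eps_j\to0$.
\end{proof}

\end{document}
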